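# Vortex sheets in ℝ³: the exact prequantization condition, and stationary tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gay-Balmaz and Vizman proved that the coadjoint orbit of a fibred vortex torus is prequantizable under the Onsager–Feynman condition. We compute the period group of the orbit of every closed connected vortex sheet in $\mathbb R^3$, of any genus and knot type. This gives a necessary and sufficient condition, strictly weaker than theirs. We also determine exactly when the polarization group carries a character. Finally, we classify the rotationally symmetric stationary sheets. There are infinitely many, which disproves a conjecture of the same authors and corrects one of their theorems.

## 1. Introduction

A *vortex sheet* is a pair $(\Sigma,\beta)$. Here $\Sigma\subset\mathbb R^3$ is a smooth closed connected surface, oriented as the boundary of a compact region $V$ of volume $a$, and $\beta$ is a closed 1-form on $\Sigma$ with finitely many zeros. The leaves of $\ker\beta$ are the *vortex lines*. The sheet defines a functional on divergence-free vector fields:
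$$J(\xi)=\int_\Sigma\alpha\wedge\beta,\qquad i_\xi\mathrm{vol}=d\alpha .$$

Let $G$ be the identity component of the group of compactly supported volume-preserving diffeomorphisms of $\mathbb R^3$. By [GV, Theorem 2.8], $\mathcal O=G\cdot(\Sigma,\beta)$ is a coadjoint orbit. Let $\Omega$ be its Kirillov–Kostant–Souriau form. The orbit is *prequantizable* if $\Omega$ is the curvature of a connection on a principal $\mathbb R/2\pi\mathbb Z$-bundle.

The *polarization group* $H$ is the identity component of $\{\varphi\in G:\varphi(\Sigma)=\Sigma\}$. A *character of the sheet* is a smooth homomorphism $H\to\mathbb R/2\pi\mathbb Z$ with derivative $J$.

If $\beta$ has no zeros, the sheet is *stationary* when it is a critical point on $\mathcal O$ of Khesin's Hamiltonian [Kh], the total length of the vortex lines:
$$h(\Sigma,\beta)=\int_\Sigma|\beta|\,dA .$$

### Previous results

Suppose that $\beta$ has no zeros, so that $\Sigma$ is a torus, and that the periods of $\beta$ form a discrete group $\ell\mathbb Z$.

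1. If the Onsager–Feynman condition $a\ell\in2\pi\mathbb Z$ holds, then $\mathcal O$ is prequantizable and the sheet has a character [GV, Theorems 4.3 and 5.4]. The condition goes back to Goldin, Menikoff and Sharp [GMS].
2. [GV, Theorem 3.9] asserts that no rotationally symmetric sheet is stationary. It is conjectured there that no sheet at all is stationary.

The sequel [GV2] extends the description of the orbits to hypersurfaces in general manifolds. A planar version of the Onsager–Feynman condition appears in [CV], and [KMV] surveys these symplectic structures. To my knowledge, statement 1 has remained the best criterion in $\mathbb R^3$, and the conjecture has remained open.

### New results

Let $\Sigma$ be a torus and let $W$ be the closure of $\mathbb R^3\setminus V$. By Mayer–Vietoris, $H_1(\Sigma)\cong H_1(V)\oplus H_1(W)$. Hence there is a positively oriented basis $\mathsf m,\mathsf l$ of $H_1(\Sigma)$, unique up to a common sign, such that $\mathsf m$ bounds in $V$ and $\mathsf l$ bounds in $W$. Put
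$$p=\int_{\mathsf m}\beta,\qquad q=\int_{\mathsf l}\beta .$$
On a torus of revolution, $\mathsf m$ is the profile curve and $\mathsf l$ is a parallel. A torus is *unknotted* if it is isotopic to a torus of revolution.

None of the following theorems assumes that the periods of $\beta$ are discrete.

**Theorem A.** *If $\Sigma$ is an unknotted torus and $\beta$ has no zeros, the integrals of $\Omega$ over integral 2-cycles form the group $2aq\,\mathbb Z$. In every other case, and also when $q=0$, the form $\Omega$ is exact.*

*Consequently $\mathcal O$ fails to be prequantizable if and only if $\Sigma$ is an unknotted torus, $\beta$ has no zeros, and $aq\notin\pi\mathbb Z$.*

**Theorem B.** *A vortex sheet fails to have a character if and only if $\Sigma$ is an unknotted torus and $aq\notin\pi\mathbb Z$.*

In the setting of [GV] we have $q=n\ell$ with $n\in\mathbb Z$. For unknotted tori, the condition $a\ell\in2\pi\mathbb Z$ is therefore replaced by the sharp condition $na\ell\in\pi\mathbb Z$. Knotted tori need no condition. Neither do ordinary vortex rings, for which $q=0$.

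**Theorem C.** *Let $\beta$ have no zeros. Then $\mathcal O$ contains a rotationally symmetric stationary sheet if and only if $\Sigma$ is unknotted and*
$$0<2|p|<|q| .$$
*This stationary sheet is unique up to orientation-preserving rigid motions.*

Take $(p,q)=(m\ell,n\ell)$ with $m,n$ coprime and $0<2m<n$. For every $a,\ell>0$ we obtain infinitely many non-congruent embedded stationary tori, fibred by $(m,n)$ torus knots. So the conjecture and Theorem 3.9 of [GV] are both false. The argument there asserts that a certain expression in the profile curve cannot be constant. In fact its constancy is a second-order differential equation, which has closed embedded solutions.

## 2. The orbit as a quotient

Fix a 2-form $\nu$ with $d\nu=\mathrm{vol}$. Let $E$ be the component of the inclusion $\iota$ in the manifold of embeddings $f:\Sigma\to\mathbb R^3$ with $\int_\Sigma f^*\nu=a$. Define
$$\Pi:E\to\mathcal O,\quad \Pi(f)=(f(\Sigma),f_*\beta),\qquad 
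\theta_f(\dot f)=\int_\Sigma f^*(i_{\dot f}\nu)\wedge\beta .$$
We use two facts from [GV, §2]: $G$ acts transitively on $E$, and $\Pi^*\Omega=d\theta$.

We give $\mathcal O$ the quotient smooth structure (diffeology). Thus a form on $E$ descends to $\mathcal O$ exactly when its pullbacks by any two smooth families with the same projection agree. This makes sense whatever the zeros of $\beta$ are.

Let $f_t$ be a path in $E$. Let $\varphi_t$ be a path of orientation-preserving diffeomorphisms of $\Sigma$ that preserve $\beta$, with velocity $v_t=\dot\varphi_t\circ\varphi_t^{-1}$. Since $d(\beta(v_t))=\mathcal L_{v_t}\beta=0$, the function $\beta(v_t)$ is constant on $\Sigma$. Contracting the identity $f_t^*\nu\wedge\beta=0$ with $v_t$ gives
$$\theta\big(\partial_t(f_t\circ\varphi_t)\big)=\theta(\partial_tf_t)-a\,\beta(v_t).\tag{1}$$

**Proposition 1.** *If $\beta$ has a zero, then $\Omega$ is exact.*

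*Proof.* Two paths in $E$ with the same projection differ by a path $\varphi_t$ as above. The constant $\beta(v_t)$ vanishes at a zero of $\beta$. By (1), $\theta$ descends to a primitive of $\Omega$. ∎

**Lemma 2.** *Suppose $\beta$ has no zeros.*

(a) *There is an identification $\Sigma=\mathbb R^2/\mathbb Z^2$ under which $\beta$ is translation invariant.*

(b) *$\mathcal O$ is a Fréchet manifold, and $\Pi$ is a principal bundle whose structure group $D$ deformation retracts onto the translations.*

(c) *Orbits of unknotted tori without zeros are classified by $a$ and $\pm(p,q)$.*

*Proof.* (a) This is classical. Choose an embedded closed transversal $c$ to the vortex lines, and a vector field $X$ tangent to $c$ with $\beta(X)=1$. The flow of $X$ preserves $\beta$ and $c$. It permutes the vortex lines transitively, since $\Sigma$ is connected. So every vortex line meets $c$, and by compactness $c$ is a global cross-section. The return map preserves $\beta|_c$, so it is a rotation in the coordinate $x=\int\beta$. Thus $(\Sigma,\beta)$ is the mapping torus of a rotation, with the form $dx$.

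(b) Sheets near a given one are parametrized by a normal graph enclosing volume $a$, together with a form $\beta+d\lambda$, where $\lambda$ is small and has mean zero. Put $\beta_t=\beta+t\,d\lambda$. The flow of $-\lambda\beta_t^\sharp/|\beta_t|^2$ carries $\beta$ to $\beta_t$ (Moser's argument). This gives charts on $\mathcal O$ and smooth local sections of $\Pi$. The structure group is
$$D=\{\varphi\in\operatorname{Diff}(\Sigma):\varphi^*\beta=\beta,\ \iota\circ\varphi\in E\}.$$

Each $\varphi\in D$ extends to an element of $G$. It therefore preserves $\pm\mathsf m$, $\pm\mathsf l$ and the orientation, so it acts on $H_1(\Sigma)$ by $\pm1$. Since it fixes $[\beta]\ne0$, it acts trivially.

Choose linear coordinates on the universal cover with $\beta=dx$. Then $\varphi$ lifts to
$$(x,y)\mapsto(x+\text{const},\,y+w(x,y)),$$
with $w$ periodic and $1+w_y>0$. Deforming $w$ linearly to its mean value retracts $D$ onto the translations.

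(c) These quantities are invariants of the orbit. Given two sheets with the same invariants, use $G$ to move both onto the same round torus. After a half-turn if necessary, the two forms are cohomologous. By (a), they differ by a diffeomorphism acting trivially on $H_1$. Such a diffeomorphism is isotopic to the identity. ∎

In case (b), $\mathcal O$ is metrizable and modelled on a nuclear Fréchet space. It therefore has smooth partitions of unity and satisfies de Rham's theorem [KM, §§16, 34]. So a closed 2-form on $\mathcal O$ is exact if and only if its periods vanish. By the Weil–Kostant theorem [Br, Chapter 2], it is a curvature form if and only if its periods lie in $2\pi\mathbb Z$.

## 3. Loops of embedded tori

### A lemma on knot exteriors

Let $C\subset S^3$ be the exterior of a nontrivial knot. Fix $x_0\in\partial C$, and put $\Gamma=\pi_1(C,x_0)$ and $P=\pi_1(\partial C,x_0)\cong\mathbb Z^2$.

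Let $A(C)\subset\operatorname{Aut}\Gamma$ be the group induced by the diffeomorphisms of $C$ that fix $\partial C$ pointwise. For $g\in P$, conjugation $c_g$ is induced by a twist in a collar of $\partial C$. It is central in $A(C)$, because $A(C)$ fixes $P$ pointwise.

Say that an element of a group is *detected* if some homomorphism from the group to $\mathbb R$ is nonzero on it.

**Lemma 3.** *If $g$ is the meridian or the preferred longitude of the knot, then $c_g$ is detected in $A(C)$.*

The meridian case is essentially Budney's result on Gramain's loop [Bu2, Proposition 6.1]. We prove both cases by the JSJ method that Hatcher and Budney used for spaces of knots.

*Proof.* Suppose a central element $z$ of a group $B$ lies in a subgroup $B'$ of finite index and is detected in $B'$. Then it is detected in $B$, because the transfer $B\to(B')^{\rm ab}$ sends $z$ to $z^{[B:B']}$. We use this twice.

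Let $M$ be the piece of the JSJ decomposition of $C$ that contains $\partial C$. The decomposition is unique up to isotopy, so each element of $A(C)$ is induced by a diffeomorphism preserving $M$. By the theorems of Jaco–Shalen, Johannson and Thurston (see [Bu1]), there are three possibilities.

1. The interior of $M$ is hyperbolic of finite volume.
2. $M$ is a torus knot exterior or a cable space. Its regular fibre $e\in P$ is the longitude plus a nonzero multiple of the meridian.
3. $M$ is the product of a circle and a disc with $k\ge2$ holes. The rest of $C$ consists of nontrivial knot exteriors $C_1,\dots,C_k$, each falling under case 1 or 2. The circle factor $e$ is the meridian of $C$ and of every $C_i$.

*Cases 1 and 2.* In case 1, put $F=\pi_1M$ and $Z=P$. The group $\operatorname{Out}F$ is finite by Mostow–Prasad rigidity.

In case 2, put $F=\pi_1M/\langle e\rangle$ and $Z=P/\langle e\rangle$. Then $F=\langle x\rangle*\langle y\rangle$ is $\mathbb Z_r*\mathbb Z_s$ or $\mathbb Z_r*\mathbb Z$, with $r,s\ge2$ coprime, and $Z=\langle xy\rangle$. Again $\operatorname{Out}F$ is finite. Indeed, up to conjugation an automorphism sends $x$ to $x^i$ and $y$ to $x^jy'$, where $y'$ generates $\langle y\rangle$.

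In both cases $F$ has trivial centre, $Z$ is free abelian and is its own centralizer, and $g$ has nonzero image in $Z$. The image $B$ of $A(C)$ in $\operatorname{Aut}F$ fixes $Z$ pointwise. Hence
$$B\cap\operatorname{Inn}F=\{c_z:z\in Z\}\cong Z .$$
This subgroup has finite index in $B$, and $c_g$ is detected in it. So $c_g$ is detected in $B$, and hence in $A(C)$.

*Case 3.* Write $\pi_1M=\langle y_1,\dots,y_k\rangle\times\langle e\rangle$, where the free generator $y_i$ goes around the $i$-th hole and $y_1\cdots y_k\in P$. Multiply each $y_i$ by a power of $e$ to make it null-homologous in $C$. Then $y_1$ is a preferred longitude of $C_1$, and $y_1\cdots y_k$ is a preferred longitude of $C$.

Let $\sigma$ be the path in $M$ from $x_0$ to $\partial C_1$ used to define $y_1$. Use $\sigma$ to regard $\Gamma_1=\pi_1C_1$ as a subgroup of $\Gamma$. Its peripheral subgroup is $P_1=\langle y_1,e\rangle$. Let $\epsilon:\pi_1M\to P_1$ be the retraction that kills $y_2,\dots,y_k$.

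The group $A(C)$ fixes $[e]$ and permutes the classes $\pm[y_i]$ in $H_1(M)$. So the subgroup $A'$ acting trivially on $H_1(M)$ has finite index. It contains $c_g$.

An element $\phi\in A'$ is induced by a diffeomorphism that preserves $M$ and $C_1$ and acts trivially on $H_1(\partial C_1)$. After an isotopy it fixes $\partial C_1$ pointwise. Comparing $\sigma$ with its image gives
$$\phi|_{\Gamma_1}=c_w\circ\psi,\qquad w\in\pi_1M,\quad\psi\in A(C_1).$$
Replacing $(w,\psi)$ by $(w\,\epsilon(w)^{-1},\,c_{\epsilon(w)}\psi)$, we may assume $\epsilon(w)=1$. The pair is then unique, because $\phi(y_1)=wy_1w^{-1}$ and the centralizer of $y_1$ in $\pi_1M$ is $P_1$.

The map $\phi\mapsto\psi$ is a homomorphism $A'\to A(C_1)$. Indeed,
$$(\phi\phi')|_{\Gamma_1}=c_{\phi(w')w}\circ\psi\psi',$$
and $\epsilon(\phi(w')w)=1$ because $\epsilon$ factors through $H_1(M)$.

This homomorphism sends $c_g$ to $c_{\epsilon(g)}$, and $\epsilon(g)$ is the meridian or the preferred longitude of $C_1$. By cases 1 and 2, $c_g$ is detected in $A'$. Hence it is detected in $A(C)$. ∎

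### Which reparametrization loops bound

Let $\Sigma$ be a torus and fix $x_0\in\Sigma$. The *trace* of a loop in $\operatorname{Diff}_0(\Sigma)$ is the class in $H_1(\Sigma)$ of the trajectory of $x_0$. The group $\operatorname{Diff}_0(\Sigma)$ deformation retracts onto the translations [EE]. So a loop with trace $g$ is homotopic to the loop $\tau_g$ of translations by $tg$, $0\le t\le1$. Define
$$N=\{g\in H_1(\Sigma):\ \iota\circ\tau_g\text{ is null-homologous in }E\}.$$

**Proposition 4.** *If $\Sigma$ is unknotted, then $N=2\mathbb Z\,\mathsf l$. Otherwise $N=0$. Moreover, the trace of every loop in $H$ lies in $N$.*

*Proof.* A based loop in $E$ extends to a compactly supported isotopy $\Phi_t$ of $\mathbb R^3$, with $\Phi_0=\mathrm{id}$ and $\Phi_1|_\Sigma=\mathrm{id}$. Restriction of diffeomorphisms to $\Sigma$ is a fibration [Pa]. Hence the class of $\Phi_1$ defines a homomorphism from $\pi_1E$ to the compactly supported mapping class group of $\mathbb R^3$ relative to $\Sigma$.

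Suppose that $\Phi_t$ preserves $\Sigma$ and has trace $g$. Suppose also that either $g\in N$ or $\Phi_1=\mathrm{id}$. We constrain $g$ using three homomorphisms from $\pi_1E$ to abelian groups. Each vanishes on the loop $\Phi_t|_\Sigma$ under either hypothesis.

*Step 1: a ray to infinity.* Choose a proper ray $\varrho$ in $W$ starting at $x_0$. Assign to a loop in $E$ the class $[\Phi_1\varrho-\varrho]\in H_1(W)$. The map $H_1(\Sigma)\to H_1(W)$ is onto, so $\Phi_1$ acts trivially on $H_1(W)$. The assignment is therefore a homomorphism.

For our loop, the homotopy $\Phi_t\varrho$ stays in $W$. It shows that the value is, up to sign, the image of $g$. Hence $g=j\mathsf l$ for some integer $j$.

*Step 2: knotted tori.* By Alexander's theorem, one of $V$ and $W\cup\{\infty\}$ is a solid torus. The other is a knot exterior $C$, and the knot is nontrivial because $\Sigma$ is knotted. The class $\mathsf l$ is the meridian of this knot if $C=V$, and its preferred longitude otherwise.

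The action of $\Phi_1$ on $\pi_1(C,x_0)$ gives a homomorphism $\pi_1E\to A(C)$. Our isotopy preserves $C$ and moves $x_0$ around $g$, so our loop maps to $c_g^{\pm1}$. Composing with a homomorphism $A(C)\to\mathbb R$ from Lemma 3 gives $j=0$.

*Step 3: unknotted tori.* We may assume that $\Sigma$ is a torus of revolution. Choose a basis $v_1,v_2$ of $T_{x_0}\Sigma$ and consider
$$E\to GL_3^+(\mathbb R),\qquad f\mapsto\big(df(v_1),\,df(v_2),\,df(v_1)\times df(v_2)\big).$$
This induces a homomorphism $\pi_1E\to\mathbb Z/2$. If $\Phi_1=\mathrm{id}$, the value on our loop is the class of $t\mapsto d\Phi_t(x_0)$. That class is trivial, as one sees by moving $x_0$ out of the support.

On the other hand, $\iota\circ\tau_{\mathsf l}$ is the rotation through $2\pi$ about the axis, which has nonzero value. Hence $j$ is even.

Conversely, rotation through $4\pi$ is contractible in $SO(3)$, so $2\mathsf l\in N$. ∎

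## 4. Proofs of Theorems A and B

### Proof of Theorem A

By Proposition 1 we may assume that $\beta$ has no zeros. By Proposition 4 and the end of Section 2, it suffices to prove
$$\Big\{\int_Y\Omega:\ Y\in H_2(\mathcal O;\mathbb Z)\Big\}=\Big\{a\int_g\beta:\ g\in N\Big\}.\tag{2}$$
Use the translations of Lemma 2(a), so that each $\tau_g$ is a loop in $D$.

Let $g\in N$. Then $\iota\circ\tau_g$ bounds a smooth 2-chain in $E$. The loop projects to a point, so the chain projects to a cycle, up to a constant simplex. By Stokes' theorem and (1), the integral of $\Omega$ over this cycle is
$$\int_{\iota\circ\tau_g}\theta=-a\int_g\beta .$$

Conversely, represent a class in $H_2(\mathcal O;\mathbb Z)$ by a smooth map from a closed connected oriented surface $Y$. Write $Y=Y_0\cup Y_1$, where $Y_1$ is a disc and $Y_0$ is the closure of its complement. The group $D$ is connected and $Y_0$ retracts onto a graph. So the map has lifts $f_i:Y_i\to E$ for $i=0,1$.

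On the common boundary, the lifts differ by a loop in $D$. By Lemma 2(b), we may modify $f_0$ in a collar so that $f_0=f_1\circ\tau_g$ there, for some $g$. The boundary loop of $f_1$ is contractible. So the boundary loop of $f_0$, which bounds $f_0(Y_0)$, is freely homotopic to $\iota\circ\tau_g$. Thus $g\in N$. By Stokes' theorem and (1),
$$\int_Y\Omega=\int_{\partial Y_0}(f_0^*\theta-f_1^*\theta)=-a\int_g\beta .$$
This proves (2). ∎

### Proof of Theorem B

Let $\varphi_t$ be a smooth path in $H$ starting at the identity. Write $\xi_t=\dot\varphi_t\circ\varphi_t^{-1}$ and $i_{\xi_t}\mathrm{vol}=d\alpha_t$, and set
$$I(\varphi)=\int_0^1J(\xi_t)\,dt .$$
Since $\xi_t$ is tangent to $\Sigma$, the form $\alpha_t|_\Sigma$ is closed. The group $H$ acts trivially on $H^1(\Sigma)$, so $J$ is $\operatorname{Ad}(H)$-invariant on such fields. Hence $I$ is additive under pointwise products of paths.

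A character must send $\varphi_1$ to $I(\varphi)$ modulo $2\pi$. It therefore exists if and only if $I\in2\pi\mathbb Z$ on all loops.

Let $\varphi_t$ be a loop, and let $g\in H_1(\Sigma)$ be the class of the trajectory of a point of $\Sigma$. We claim that
$$I(\varphi)=a\int_g\beta.\tag{3}$$

The 1-form $\eta=\int_0^1\varphi_t^*(\alpha_t+i_{\xi_t}\nu)\,dt$ satisfies $d\eta=\varphi_1^*\nu-\nu=0$. It is therefore exact on $\mathbb R^3$, and $\int_\Sigma\eta\wedge\beta=0$. Define $F:S^1\times\Sigma\to\Sigma$ by $F(t,x)=\varphi_t(x)$. Then
$$I(\varphi)=\int_0^1\!\!\int_\Sigma\varphi_t^*\alpha_t\wedge\beta\,dt
=-\int_0^1\!\!\int_\Sigma\varphi_t^*(i_{\xi_t}\nu)\wedge\beta\,dt
=-\int_{S^1\times\Sigma}F^*\nu\wedge\beta .$$
Because $F$ maps into a surface, $F^*\nu$ is closed and $F^*\nu\wedge F^*\beta=0$. Also $[F^*\beta]=[\beta]+\big(\int_g\beta\big)[dt]$. Hence $0=-I(\varphi)+a\int_g\beta$, which is (3).

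If $\Sigma$ is not a torus, then $g=0$, because the trajectory is central in $\pi_1\Sigma$. If $\Sigma$ is a knotted torus, then $g=0$ by Proposition 4. In both cases the character exists.

If $\Sigma$ is an unknotted torus, Proposition 4 gives $I(\varphi)\in2aq\,\mathbb Z$. It remains to show that the value $2aq$ occurs. After conjugating by an element of $G$, assume that $\Sigma$ is a torus of revolution about an axis through the origin, contained in $\{|x|<r_0\}$.

Choose a smooth family of based loops $R(\cdot,r)$ in $SO(3)$ that is the rotation through $4\pi$ about this axis for $r\le r_0$, and is constant for $r\ge r_0+1$. The maps $\varphi_t(x)=R(t,|x|)x$ rotate each sphere about the origin, so they preserve volume. They form a loop in $H$ with trace $\pm2\mathsf l$. Thus the values of $I$ on loops form exactly the group $2aq\,\mathbb Z$. ∎

## 5. Proof of Theorem C

We reduce stationarity to equation (5) below. This equation and its integration by elliptic functions are classical. Its solutions are among Kida's rigidly moving vortex filaments [Ki]. It also governs the "isotensoid" filament-wound pressure shells of engineering [SBK], whose toroidal forms suggested this section. Our task is to determine exactly which solutions give embedded tori, and to show that each admissible ratio $|p/q|$ occurs exactly once.

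### Step 1. The stationarity equation

Parametrize vortex lines $\gamma$ by arclength $s$, and let $\mathbf n$ be the unit normal of $\Sigma$. Apply the coarea formula in flow boxes, together with the first variation of length. The variation of $h$ along a vector field $\xi$ is
$$-\int_\Sigma\langle\xi,\gamma''\rangle\,|\beta|\,dA .$$
The only constraint on $\xi|_\Sigma$ is $\int_\Sigma\langle\xi,\mathbf n\rangle\,dA=0$. So the sheet is stationary if and only if
$$|\beta|\,\gamma''=\lambda\mathbf n\quad\text{for some constant }\lambda.\tag{4}$$
For discrete periods this is [GV, Lemma 3.7]. The condition is invariant under dilations and under multiplication of $\beta$ by a nonzero constant.

Use cylindrical coordinates $(r,\vartheta,z)$, and suppose the sheet is invariant under $K=\partial_\vartheta$. An invariant 1-form would vanish at a point of $\Sigma$ on the axis, so $\Sigma$ misses the axis. Thus $\Sigma$ is obtained by rotating a simple closed profile curve in $\{r>0\}$, and it is unknotted.

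The function $c=\beta(K)$ is constant, and $|q|=2\pi|c|$. If $c=0$, the vortex lines are parallels. Then (4) forces the profile to be vertical everywhere, which is impossible. So assume $c\neq0$.

Orient the vortex lines so that $\beta=|\beta|\langle\mathbf n\times\gamma',\cdot\rangle$. Then $\gamma'\times K=(c/|\beta|)\,\mathbf n$, and (4) is equivalent to
$$\gamma''=2\Lambda\,\gamma'\times K\quad\text{for some constant }\Lambda.\tag{5}$$
Here $\Lambda\ne0$, because $\Sigma$ contains no straight line. Reversing $s$ if necessary, take $\Lambda>0$.

Put $u=r^2$. Since $\gamma'\times K=r(r'e_z-z'e_r)$, the vertical and angular components of (5) integrate to
$$z'=\Lambda(u-b),\qquad \vartheta'=\kappa/u,\tag{6}$$
with constants $b$ and $\kappa$. The condition $|\gamma'|=1$ becomes
$$u'^2=4Q(u),\qquad Q(u)=u-\kappa^2-\Lambda^2u(u-b)^2.\tag{7}$$

### Step 2. Necessary conditions

A vortex line is transverse to the parallels, so its projection runs periodically around the whole profile. Hence $u$ is periodic, nonconstant and positive. It is analytic by (5), so (7) gives $u''=2Q'(u)$.

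The minimum $u_2$ and the maximum $u_3$ of $u$ are roots of $Q$. They are simple, since otherwise $u$ would be constant. As $Q(0)=-\kappa^2\le0$, the third root satisfies $u_1\le0$.

Dilate so that $u_3-u_1=1$, and write
$$u_1=-\delta,\qquad u_2=1-\delta-t,\qquad u_3=1-\delta,\qquad 0<t<1 .$$
Then $Q=\Lambda^2P$, where $P(u)=(u+\delta)(u-u_2)(u_3-u)$. Comparing the sum of the roots, $Q'(b)$ and $Q(0)$ with (7) gives
$$2b=2-3\delta-t,\qquad \Lambda^2P'(b)=1,\qquad \kappa^2=\Lambda^2\delta\,u_2u_3.\tag{8}$$

Substitute $u=u_3-t\sin^2\phi$. Equation (7) becomes $\phi'=\Lambda\sqrt{1-t\sin^2\phi}$. So the mean of $u$ over a period is $1-\delta-tS(t)$, where
$$S(t)=\frac{\int_0^{\pi/2}\sin^2\phi\,(1-t\sin^2\phi)^{-1/2}\,d\phi}{\int_0^{\pi/2}(1-t\sin^2\phi)^{-1/2}\,d\phi}.$$
Since $z$ is bounded, (6) shows that this mean equals $b$. By (8), this is equivalent to
$$\delta=\delta(t):=t\,(2S(t)-1).\tag{9}$$

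We have $S(0)=\frac12$. The derivative $S'(t)$ is the covariance of the functions
$$\sin^2\phi\qquad\text{and}\qquad\frac{\sin^2\phi}{2(1-t\sin^2\phi)}$$
for the probability measure proportional to $(1-t\sin^2\phi)^{-1/2}d\phi$. Both functions increase strictly on $[0,\pi/2]$, so $S'>0$.

Thus $\delta(t)$ increases strictly from $\delta(0)=0$. The root $u_2=1-t-\delta(t)$ decreases strictly from $1$ and vanishes at a unique $t_*\in(0,1)$. Since $u_2>0$, we must have $0<t<t_*$.

By (8) and (9), the parameter $t$ determines $b$, $\Lambda$ and $|\kappa|$. It therefore determines the normalized surface up to vertical translation.

### Step 3. Every $t\in(0,t_*)$ gives an embedded stationary torus

Define $\delta$ by (9), and then define $u_2,u_3,P,b$ as above. Let $U$ be a nonconstant periodic solution of $U'^2=4P(U)$, $U''=2P'(U)$, with values in $[u_2,u_3]$. By the computation in Step 2, its mean is $b$. In particular $u_2<b<u_3$.

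The mean of $P'(U)=U''/2$ is zero, and $P'$ is strictly concave. Jensen's inequality gives $P'(b)>0$. So (8) defines $\Lambda>0$ and, up to sign, $\kappa\ne0$.

By the choice of $b$, the polynomial $P(u)+u(u-b)^2$ is affine. Its slope is $P'(b)$ and its constant term is $P(0)$. Hence $\Lambda^2P$ is the polynomial $Q$ in (7).

Put $u(s)=U(\Lambda s)$, normalized so that $u(0)=u_3$. Then $u$ is even and has some least period $2L$, and it decreases strictly from $u_3$ to $u_2$ on $[0,L]$. Define $z$ and $\vartheta$ by (6), with $z(0)=0$. Since $u$ has mean $b$, the function $z$ is odd and $2L$-periodic, and $z(L)=0$.

On $[0,L]$, the derivative $z'$ is first positive and then negative. Therefore $z>0$ on $(0,L)$. The curve $(\sqrt u,z)$ thus consists of two graphs over $[\sqrt{u_2},\sqrt{u_3}]$ that meet only at their endpoints. It is regular at those points, because $z'\ne0$ there. So it is a smooth simple closed curve in $\{r>0\}$.

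Rotating this curve gives an embedded torus $\Sigma_t$ with coordinates $(s,\vartheta)$. For $c\ne0$, put
$$\beta=c\Big(d\vartheta-\frac{\kappa}{u(s)}\,ds\Big).\tag{10}$$
This form is closed, nowhere zero and rotation invariant. Its vortex lines satisfy (6) and (7), so they have unit speed.

By (6), the vector $\gamma''-2\Lambda\gamma'\times K$ is radial. It is also orthogonal to $\gamma'$. So it vanishes on the dense set where $r'\ne0$, and hence everywhere. Thus (5) holds and the sheet is stationary.

Together with Step 2, this shows that the sheets (10), with either sign of $\kappa$, are all the rotationally symmetric stationary sheets, up to dilations and rigid motions.

### Step 4. The ratio of the periods

For the sheet (10), equations (7) and (8) give
$$\rho(t):=\Big|\frac pq\Big|=\frac{|\kappa|}{2\pi}\int_0^{2L}\frac{ds}{u}
=\frac1{2\pi}\int_{u_2}^{u_3}\frac{\sqrt{\delta u_2u_3}\;du}{u\sqrt{(u+\delta)(u-u_2)(u_3-u)}} .$$
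Substitute $\dfrac1u=\dfrac{\cos^2\psi}{u_2}+\dfrac{\sin^2\psi}{u_3}$. Then
$$\frac{\sqrt{u_2u_3}\,du}{u\sqrt{(u-u_2)(u_3-u)}}=2\,d\psi,$$
and therefore
$$\rho(t)=\frac1\pi\int_0^{\pi/2}\sqrt{\frac{X}{1+X}}\;d\psi,\qquad 
X=\frac{\delta}{u_2}\cos^2\psi+\frac{\delta}{u_3}\sin^2\psi .$$

As $t$ increases, $\delta$ increases strictly while $u_2$ and $u_3$ decrease. So $X$ increases strictly for each $\psi$. It tends to $0$ as $t\to0$. For $\psi<\pi/2$ it tends to $\infty$ as $t\to t_*$. By dominated convergence,
$$\rho:(0,t_*)\longrightarrow(0,\tfrac12)$$
is a continuous, strictly increasing bijection.

This proves that $0<2|p|<|q|$ is necessary.

Conversely, let $\mathcal O$ be an unknotted orbit with $0<2|p|<|q|$. There is exactly one $t$ with $\rho(t)=|p/q|$, and exactly one dilation of $\Sigma_t$ encloses volume $a$. Exactly one choice of $c$ and of the sign of $\kappa$ gives the periods $(p,q)$. By Lemma 2(c), the resulting sheet lies in $\mathcal O$.

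The only other admissible choice has periods $(-p,-q)$. It is the image of the first under the half-turn $(s,\vartheta)\mapsto(-s,-\vartheta)$ about a horizontal axis. This proves existence and uniqueness. ∎

## References

- [Br] J.-L. Brylinski, *Loop Spaces, Characteristic Classes and Geometric Quantization*, Birkhäuser, 1993.
- [Bu1] R. Budney, *JSJ-decompositions of knot and link complements in $S^3$*, Enseign. Math. 52 (2006); arXiv:math/0506523.
- [Bu2] R. Budney, *Topology of spaces of knots in dimension 3*, arXiv:math/0506524.
- [CV] I. Ciuclea and C. Vizman, *Pointed vortex loops in ideal 2D fluids*, arXiv:2212.02612.
- [EE] C. J. Earle and J. Eells, *A fibre bundle description of Teichmüller theory*, J. Differential Geom. 3 (1969).
- [GMS] G. A. Goldin, R. Menikoff and D. H. Sharp, *Quantum vortex configurations in three dimensions*, Phys. Rev. Lett. 67 (1991).
- [GV] F. Gay-Balmaz and C. Vizman, *Vortex sheets in ideal 3D fluids, coadjoint orbits, and characters*, arXiv:1909.12485.
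- [GV2] F. Gay-Balmaz and C. Vizman, *Coadjoint orbits of vortex sheets in ideal fluids*, J. Geom. Phys. 197 (2024).
- [Kh] B. Khesin, *Symplectic structures and dynamics on vortex membranes*, Mosc. Math. J. 12 (2012); arXiv:1201.5914.
- [Ki] S. Kida, *A vortex filament moving without change of form*, J. Fluid Mech. 112 (1981).
- [KM] A. Kriegl and P. W. Michor, *The Convenient Setting of Global Analysis*, Amer. Math. Soc., 1997.
- [KMV] B. Khesin, K. Modin and C. Vizman, *Generalized Marsden–Weinstein symplectic structures*, arXiv:2610.01401.
- [Pa] R. S. Palais, *Local triviality of the restriction map for embeddings*, Comment. Math. Helv. 34 (1960).
- [SBK] H. U. Schuerch, O. R. Burggraf and A. C. Kyser, *A theory and applications of filamentary structures*, NASA Technical Note D-1692, 1962.
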